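\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\per}{P_\gamma}
\newcommand{\inr}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of the Gaussian Double-Bubble Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Milman and Neeman that, for $n \ge 2$, tripods minimize Gaussian perimeter among partitions of $\R^n$ into three cells of given positive measures, and are the only minimizers. The proof compares a partition with two of its affine images, by means of the inequality $\cosh t \le e^{t^2/2}$. It needs no regularity theory, no Euler--Lagrange equation and no heat-flow estimate.
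\end{abstract}

\section{Introduction}

Fix $n \ge 2$. Write $\gamma$ for the standard Gaussian measure on $\R^n$, and $\gamma^{n-1}$ for the Hausdorff measure $\calH^{n-1}$ weighted by the density $(2\pi)^{-n/2} e^{-|x|^2/2}$ of $\gamma$. A Borel set $U$ has Gaussian perimeter
\[
\per(U) := \sup \Big\{ \int_U (\dv X - \inr{x}{X}) \, d\gamma \; : \; X \in C_c^\infty(\R^n;\R^n), \ |X| \le 1 \Big\} .
\]
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. The function $I_1 := \varphi \circ \Phi^{-1}$ is concave on $[0,1]$, vanishes at both endpoints and increases on $[0,1/2]$. The isoperimetric inequality of Sudakov--Tsirelson \cite{ST} and Borell \cite{Borell} reads
\begin{equation} \label{eq:single}
\per(U) \ge I_1(\gamma(U)) .
\end{equation}

The double-bubble problem is the corresponding question for three sets. A \emph{cluster} $\Omega = (\Omega_1,\Omega_2,\Omega_3)$ is a partition of $\R^n$ into three Borel cells of finite Gaussian perimeter; sets which differ by a null-set are identified throughout. Its measure and perimeter are
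\[
\gamma(\Omega) := (\gamma(\Omega_i))_{i=1}^3 \in \Delta , \qquad \per(\Omega) := \frac12 \sum_{i=1}^3 \per(\Omega_i) ,
\]
where $\Delta := \{ v \in [0,1]^3 : \sum_i v_i = 1 \}$. Call $a_1,a_2,a_3 \in \R^n$ a \emph{unit triangle} if $\sum_i a_i = 0$ and $|a_i - a_j| = 1$ for $i \neq j$. A unit triangle and a vector $\lambda \in \R^3$ determine the \emph{tripod} $Y(\lambda)$, whose cells are
\begin{equation} \label{eq:tripod}
Y_i(\lambda) := \{ x : \ell_i(x) > \ell_j(x) \ \ \forall j \ne i \} , \qquad \ell_i(x) := \inr{a_i}{x} + \lambda_i .
\end{equation}
Thus the tripods are exactly the partitions of $\R^n$ into three wedges of angle $120^\circ$ with a common edge. We prove the two main results of Milman and Neeman \cite{MN18}.

\begin{theorem}[Gaussian Double-Bubble Theorem] \label{thm:main}
For every $v \in \interior \Delta$ there is a tripod of measure $v$. If $Y$ is any such tripod, then $\per(\Omega) \ge \per(Y)$ for all clusters $\Omega$ with $\gamma(\Omega) = v$.
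\end{theorem}

\begin{theorem}[Uniqueness] \label{thm:unique}
Equality holds in Theorem \ref{thm:main} only if $\Omega$ is a tripod.
\end{theorem}

\subsection{Previous Proofs and Related Results}

\begin{itemize}
\item Corneli et al.\ \cite{Corneli} obtained Theorem \ref{thm:main} for nearly equal measures, by approximation from high-dimensional spheres.

\item Milman and Neeman proved both theorems in \cite{MN18}, and extended them to any number $k \le n+1$ of cells in \cite{MN22}. They compute the second variation of a minimizing cluster. For three cells this rests on Almgren's regularity theorem, a decay estimate for the perimeter at infinity, and the first-order conditions on the interfaces and along their junctions. Heilman \cite[Section 2]{Heilman} gave a variant of the second-variation argument, and Qin \cite[Theorem 5.8]{Qin} adapted the approach of Milman and Neeman to unequally weighted interfaces.

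\item The spherical and Euclidean multi-bubble conjectures were recently treated by following the perimeter deficit of a cluster along its M\"obius orbit, with the help of a sharp inequality for the first moments of a partition; see \cite{Wang,Critical}.

\item Lu, Wang, Wang, Xia and Zhang \cite[Theorem 1.4]{LWWXZ} extended the semigroup method of Bakry and Ledoux \cite{BL} to clusters on weighted manifolds. This gives a proof of the Gaussian multi-bubble theorem which does not use minimizers. Its main step is a parabolic Schwarz lemma, which requires a Bochner formula, the positivity of an auxiliary quadratic form and a maximum principle. The perimeter is then recovered from the short-time limit of the heat flow.
\end{itemize}

The proof below is confined to three cells, and in exchange it needs neither the regularity theory and first-order conditions of \cite{MN18}, nor a moment inequality or Schwarz lemma. We quote only the basic facts on sets of finite perimeter listed in Section \ref{sec:prelim}, and the inequality \eqref{eq:single}, which the same argument also proves.

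\subsection{Outline of Proof}

Let $I(v)$ be the perimeter of a tripod of measure $v$. We minimize the \emph{deficit}
\[
D(\Omega) := \per(\Omega) - I(\gamma(\Omega))
\]
over all clusters, with no constraint on the measure. Put $E := \{ y \in \R^3 : \sum_i y_i = 0 \}$. To the three interface areas $A = (A_{ij})$ of a cluster associate the matrix
\[
L_A := \sum_{i<j} A_{ij} (e_i - e_j)(e_i - e_j)^T .
\]
It annihilates $(1,1,1)$ and preserves $E$. We regard it as an operator on $E$; its trace is twice the perimeter. It therefore suffices to show that a minimizer of $D$ satisfies $L_A \ge L$, where $L$ is the matrix of the tripod of the same measure.

This reduction comes from \cite{MN18}. So do the identity $\nabla^2 I = -L^{-1}$, the quadratic form $N$ and the map $M$ associated with translations, the alternative that either $M$ is onto or the cluster is one-dimensional, and the Cauchy--Schwarz step which we write as a sum of squares in \eqref{eq:squares}.

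The new ingredient is Lemma \ref{lem:affine}. We translate the cluster by about $\pm s$ and at the same time stretch it by $\sqrt{1+s^2}$ in the same direction. To second order, the effects of these two motions on the Gaussian weight cancel \emph{pointwise}. The second-variation bound, obtained in \cite{MN18} from stationarity and integration by parts on smooth interfaces, then holds for every cluster by a change of variables. The cancellation is an instance of the heat equation, and the weight $k_s$ below is a Mehler kernel. In this respect the lemma is related to \cite{BL} and to the orbit comparisons of \cite{Wang,Critical}. Unconstrained minimization and linear deformations have been used for single sets in Gauss space in \cite{BBJ} and \cite{MilmanSym}, respectively.

Section \ref{sec:model} computes $I$, and Section \ref{sec:prelim} collects the background and produces a minimizer of $D$. Section \ref{sec:degenerate} disposes of degenerate clusters, and Section \ref{sec:affine} contains the key lemma. The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:unique}, and Section \ref{sec:remarks} comments on other numbers of cells.

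\section{The Model Profile} \label{sec:model}

It is convenient to define $I$ by Legendre duality. This is the usual duality of semi-discrete optimal transport; compare \cite[Lemma 2.1]{Wang}. With $\ell_i$ as in \eqref{eq:tripod}, set
\[
F(\lambda) := \int_{\R^n} \max_i \ell_i \, d\gamma , \qquad
I(v) := \inf_{\lambda \in \R^3} \big( F(\lambda) - \inr{\lambda}{v} \big) \quad (v \in \Delta) .
\]
Any two unit triangles differ by an orthogonal map, so $F$ and $I$ do not depend on the triangle. Adding a constant to all $\lambda_i$ changes neither $Y(\lambda)$ nor $F(\lambda) - \inr{\lambda}{v}$, so we may restrict to $\lambda \in E$. Since $F(\lambda) \ge \max_i \lambda_i$,
\begin{equation} \label{eq:coercive}
F(\lambda) - \inr{\lambda}{v} \ge (\min_i v_i) (\max_i \lambda_i - \min_i \lambda_i) .
\end{equation}
In particular $0 \le I \le F(0)$. Being an infimum of affine functions, $I$ is upper semi-continuous on $\Delta$.

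\begin{lemma} \label{lem:model}
Fix a unit triangle. For each $v \in \interior \Delta$ there is a unique $\lambda \in E$ with $\gamma(Y(\lambda)) = v$, and
\begin{equation} \label{eq:model}
I(v) = F(\lambda) - \inr{\lambda}{v} = \per(Y(\lambda)) .
\end{equation}
The function $I$ is smooth on $\interior \Delta$. If $A^m_{ij} > 0$ are the $\gamma^{n-1}$-measures of the interfaces of $Y(\lambda)$ and $L := L_{A^m}$, then, as operators on $E$,
\begin{equation} \label{eq:hessian}
\nabla^2 I(v) = -L^{-1} , \qquad \tr L = 2 I(v) .
\end{equation}
\end{lemma}

\begin{proof}
Write $V(\lambda) := \gamma(Y(\lambda)) \in \interior \Delta$. The outer unit normal of the wedge $Y_i = Y_i(\lambda)$ along its interface with $Y_j$ is $a_j - a_i$, so the divergence theorem gives
\begin{equation} \label{eq:wedge}
\int_{Y_i} x \, d\gamma = \sum_{j \ne i} A^m_{ij} (a_i - a_j) .
\end{equation}
Pairing with $a_i$ and summing over $i$, we get
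\[
F(\lambda) - \inr{\lambda}{V(\lambda)} = \sum_{i<j} A^m_{ij} |a_i - a_j|^2 = \per(Y(\lambda)) .
\]

For $y \in E$, the vector $z := 2 \sum_j y_j a_j$ satisfies $\inr{a_i}{z} = y_i$ for all $i$. Replacing $\lambda$ by $\lambda + y$ therefore replaces $\ell_i(x)$ by $\ell_i(x+z)$. Thus $F$ and $V$ are Gaussian convolutions, and are smooth on $E$. Differentiating the maximum under the integral gives $\partial_y F = \inr{V}{y}$. Moreover, by \eqref{eq:wedge},
\[
\partial_y V_i = \frac{d}{dt}\Big|_{t=0} \gamma(Y_i - t z) = \int_{Y_i} \inr{x}{z} \, d\gamma = \sum_{j \ne i} A^m_{ij} (y_i - y_j) .
\]
Hence $\nabla^2 F = dV = L_{A^m}$, which is positive-definite on $E$.

For $v \in \interior \Delta$, the function $F(\lambda) - \inr{\lambda}{v}$ is thus strictly convex on $E$, and it is coercive by \eqref{eq:coercive}. It has exactly one critical point, which is its minimum, and its critical points are the solutions of $V(\lambda) = v$. This proves \eqref{eq:model}, and with it $\tr L = 2I(v)$. By the inverse function theorem $\lambda = V^{-1}(v)$ is smooth in $v$. Differentiating \eqref{eq:model} gives $\nabla I = -V^{-1}$, and so $\nabla^2 I = -L^{-1}$.
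\end{proof}

\begin{lemma} \label{lem:upper}
For $v \in \Delta$ and $i \ne j$ we have $I(v) \le I_1(v_i) + I_1(v_j)$. The inequality is strict if $v \in \interior \Delta$.
\end{lemma}

\begin{proof}
Say $\{i,j\} = \{1,2\}$, and take $\lambda_3 = 0$. We have
\[
\max(\ell_1,\ell_2,\ell_3) \le \ell_3 + (\ell_1 - \ell_3)_+ + (\ell_2 - \ell_3)_+ ,
\]
strictly on the non-empty open set where $\ell_1,\ell_2 > \ell_3$. Under $\gamma$, the function $\ell_3$ has mean zero, and for $i=1,2$ the function $\ell_i - \ell_3$ is normal with mean $\lambda_i$ and variance $1$. Integrating,
\[
I(v) \le F(\lambda) - \inr{\lambda}{v} < \sum_{i=1}^2 \big( \varphi(\lambda_i) + \lambda_i (\Phi(\lambda_i) - v_i) \big) .
\]
Choose $\lambda_i = \Phi^{-1}(v_i)$, passing to the limit if this value is infinite.
\end{proof}

\section{Definitions and Preliminaries} \label{sec:prelim}

A set $U$ with $\per(U) < \infty$ has locally finite Euclidean perimeter. Denote its reduced boundary by $\partial^* U$ and its outer unit normal by $\n_U$. We use the following standard facts, none of which involves minimality.

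\begin{enumerate}[(P1)]
\item \emph{Gauss--Green} \cite[Theorem 15.9]{Maggi}. The distributional gradient of $1_U$ is $-\n_U \calH^{n-1}|_{\partial^* U}$. Consequently $\per(U) = \gamma^{n-1}(\partial^* U)$.

\item \emph{Interfaces} \cite[Theorem 4.17]{AFP}, \cite[Chapter 29]{Maggi}. For a cluster $\Omega$ put $\Sigma_{ij} := \partial^* \Omega_i \cap \partial^* \Omega_j$. Up to $\calH^{n-1}$-null sets, $\partial^* \Omega_i$ is the disjoint union of the $\Sigma_{ij}$ with $j \ne i$, and $\n_{ij} := \n_{\Omega_i} = -\n_{\Omega_j}$ on $\Sigma_{ij}$.

\item \emph{Affine images} \cite[Proposition 17.1]{Maggi}. If $T(x) = Bx + b$ is invertible, then $TU$ has locally finite perimeter, and for Borel $f \ge 0$,
\[
\int_{\partial^* (TU)} f \, d\calH^{n-1} = \int_{\partial^* U} (f \circ T) \, |\det B| \, |B^{-T} \n_U| \, d\calH^{n-1} .
\]

\item \emph{Compactness} \cite[Corollary 12.27]{Maggi}. A sequence of sets whose Euclidean perimeters are bounded in each ball has a subsequence whose indicators converge almost everywhere.

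\item \emph{The line} \cite[Proposition 12.13]{Maggi}. A set of locally finite perimeter in $\R$ is a union of intervals whose endpoints have no accumulation point in $\R$.
\end{enumerate}

Given a cluster $\Omega$, set $A_{ij} := \gamma^{n-1}(\Sigma_{ij})$, so that $\per(\Omega) = \sum_{i<j} A_{ij} = \frac12 \tr L_A$. Define a linear map $M : \R^n \to E$ and a quadratic form $N$ on $\R^n$ by
\[
(Mw)_i := - \int_{\Omega_i} \inr{x}{w} \, d\gamma , \qquad
N(w) := \sum_{i<j} \int_{\Sigma_{ij}} \inr{\n_{ij}}{w}^2 \, d\gamma^{n-1} .
\]
Test (P1) against $\eta(x/R) e^{-|x|^2/2}$, where $\eta \in C_c^\infty(\R^n)$ and $\eta(0) = 1$, and let $R \to \infty$. By dominated convergence and (P2),
\begin{equation} \label{eq:GG}
- \int_{\Omega_i} x \, d\gamma = \sum_{j \ne i} \int_{\Sigma_{ij}} \n_{ij} \, d\gamma^{n-1} .
\end{equation}

\begin{lemma} \label{lem:exist}
The deficit $D$ attains its minimum over all clusters, and $\min D \le 0$.
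\end{lemma}

\begin{proof}
Tripods have deficit zero by \eqref{eq:model}. Since $I$ is bounded, so are the Gaussian perimeters along a minimizing sequence. By (P4), a subsequence converges almost everywhere, hence in $L^1(\gamma)$, to a partition $\Omega$. The perimeter is lower semi-continuous in $L^1(\gamma)$, being a supremum of continuous functionals, and $I$ is upper semi-continuous. So $\Omega$ is a cluster and minimizes $D$.
\end{proof}

\section{Degenerate Clusters} \label{sec:degenerate}

Call a cluster \emph{one-dimensional} if, for some unit vector $\theta$, the indicators of all its cells are functions of $\inr{x}{\theta}$.

\begin{lemma} \label{lem:degenerate}
Let $\Omega$ be a cluster and $v = \gamma(\Omega)$.
\begin{enumerate}[(i)]
\item If $v \in \partial \Delta$, then $D(\Omega) \ge 0$.
\item If $v \in \interior \Delta$ and $\Omega$ is one-dimensional, then $D(\Omega) > 0$.
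\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:upper}, it is enough in both cases to show that $\per(\Omega) \ge I_1(v_1) + I_1(v_2)$ after relabeling the cells. In case (i), take $v_2 = 0$. Then $\per(\Omega) = \per(\Omega_1)$, and the claim is \eqref{eq:single}.

In case (ii), the cells are products of $\theta^\perp$ with sets of locally finite perimeter in $\R$. By (P5), the points at which the cell changes form a locally finite set $S \subset \R$, and $\per(\Omega) = \sum_{t \in S} \varphi(t)$. Each component $J$ of $\R \setminus S$ belongs to a single cell; put $p_J := \int_J \varphi$. Choose a component $J_0$ whose closure contains $0$, and label its cell $3$. For $J \ne J_0$, let $t_J \in S$ be the endpoint of $J$ nearer to $J_0$. These points are distinct. Also $p_J \le \Phi(-|t_J|) \le 1/2$, so $I_1(p_J) \le \varphi(t_J)$. Finally, if $J$ belongs to cell $i$, concavity gives $I_1(p_J) \ge (p_J / v_i) I_1(v_i)$. Therefore
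\[
\per(\Omega) \ge \sum_{J \ne J_0} I_1(p_J) \ge I_1(v_1) + I_1(v_2) . \qedhere
\]
\end{proof}

\section{Affine Variations} \label{sec:affine}

Fix a unit vector $w \in \R^n$. For $s \in \R$, let $T_s$ be the affine map which preserves the component of $x$ orthogonal to $w$ and acts on $u = \inr{x}{w}$ by
\[
u \mapsto r u + \frac{s}{r} , \qquad r := \sqrt{1+s^2} .
\]

\begin{lemma}[Two-Point Inequality] \label{lem:affine}
Let $\Omega$ be any cluster. Then each $T_s \Omega$ is a cluster, and as $s \to 0$,
\begin{align}
\gamma(T_s \Omega) &= \gamma(\Omega) + s \, Mw + O(|s|^3) , \label{eq:vol} \\
\per(T_s \Omega) + \per(T_{-s} \Omega) &\le 2 \per(\Omega) - s^2 N(w) + O(s^4) . \label{eq:per}
\end{align}
\end{lemma}

\begin{proof}
A change of variables gives $\gamma(T_s \Omega_i) = \int_{\Omega_i} k_s \, d\gamma$, where
\[
k_s(x) := \frac{r \, \varphi(ru + s/r)}{\varphi(u)} = c_s \, e^{-su - s^2u^2/2} , \qquad c_s := r e^{-s^2/(2r^2)} = 1 + O(s^4) .
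\]
The function $e^{-t-t^2/2}$ has vanishing second derivative at $0$ and bounded third derivative on $\R$. So it equals $1 - t + O(|t|^3)$ uniformly in $t \in \R$. Putting $t = su$ and integrating over $\Omega_i$ proves \eqref{eq:vol}.

For the linear part $B$ of $T_s$ and a unit vector $\n$, we have $\det B = r$ and $|B^{-T} \n|^2 = 1 - \frac{s^2}{r^2} \inr{\n}{w}^2$. Hence by (P1)--(P3),
\[
\per(T_s \Omega) = \sum_{i<j} \int_{\Sigma_{ij}} \sqrt{1 - \tfrac{s^2}{r^2} \inr{\n_{ij}}{w}^2} \; k_s \, d\gamma^{n-1} .
\]
The square root is even in $s$, and at every point
\[
k_s + k_{-s} = 2 c_s \, e^{-s^2u^2/2} \cosh(su) \le 2 c_s .
\]
Using $\sqrt{1-t} \le 1 - t/2$, we obtain
\[
\per(T_s \Omega) + \per(T_{-s} \Omega) \le c_s \Big( 2 \per(\Omega) - \frac{s^2}{r^2} N(w) \Big) .
\]
This shows that both perimeters are finite, and proves \eqref{eq:per}.
\end{proof}

\section{Proof of the Double-Bubble Theorem} \label{sec:proof}

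\begin{proposition} \label{prop:main}
Suppose that $\Omega$ minimizes $D$ and that $v = \gamma(\Omega) \in \interior \Delta$. Then $D(\Omega) = 0$. Moreover, there is a unit triangle such that $\n_{ij} = a_j - a_i$ holds $\gamma^{n-1}$-a.e.\ on $\Sigma_{ij}$, for all $i \ne j$.
\end{proposition}

\begin{proof}
Let $L = L_{A^m}$ be the matrix of the tripod of measure $v$. Recall from Lemma \ref{lem:exist} that $D(\Omega) \le 0$.

\smallskip
\emph{Step 1: the second-order condition.} Let $|w| = 1$. By \eqref{eq:vol}, \eqref{eq:hessian} and Taylor's formula,
\[
I(\gamma(T_s \Omega)) + I(\gamma(T_{-s} \Omega)) = 2 I(v) - s^2 \inr{L^{-1} Mw}{Mw} + O(|s|^3) .
\]
Subtracting this from \eqref{eq:per} and using minimality,
\[
0 \le D(T_s \Omega) + D(T_{-s} \Omega) - 2 D(\Omega) \le s^2 \big( \inr{L^{-1} Mw}{Mw} - N(w) \big) + O(|s|^3) .
\]
Let $s \to 0$. By homogeneity in $w$,
\begin{equation} \label{eq:key}
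N(w) \le \inr{L^{-1} Mw}{Mw} \qquad \forall w \in \R^n .
\end{equation}

\smallskip
\emph{Step 2: $M$ maps onto $E$.} If not, then since $\dim E = 2$, the kernel of $M$ contains a hyperplane $\theta^\perp$. For $w \in \theta^\perp$ we get $N(w) = 0$ from \eqref{eq:key}, so by (P1) and (P2) the distributional derivatives $\partial_w 1_{\Omega_i}$ all vanish. Thus $\Omega$ is one-dimensional, and Lemma \ref{lem:degenerate}(ii) gives $D(\Omega) > 0$, a contradiction.

\smallskip
\emph{Step 3: a sum of squares.} For $w \in \R^n$ put $y := L^{-1} Mw \in E$. Expanding the square and using \eqref{eq:GG} for the cross term,
\begin{equation} \label{eq:squares}
\begin{split}
\sum_{i<j} \int_{\Sigma_{ij}} \big( \inr{\n_{ij}}{w} - (y_i - y_j) \big)^2 d\gamma^{n-1}
&= N(w) - 2 \inr{Mw}{y} + \inr{L_A y}{y} \\
&\le \inr{(L_A - L) y}{y} ,
\end{split}
\end{equation}
because $Mw = Ly$, and $N(w) \le \inr{Ly}{y}$ by \eqref{eq:key}. By Step 2 every $y \in E$ arises in this way, so $L_A - L$ is positive semi-definite. But its trace is $2 D(\Omega) \le 0$. Hence $D(\Omega) = 0$ and $L_A = L$.

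It follows that the left side of \eqref{eq:squares} vanishes for every $w$. As $y \in E$ depends linearly on $w$, we may write $y_i = -\inr{a_i}{w}$ with $a_i \in \R^n$ and $\sum_i a_i = 0$. Letting $w$ run through a basis, we find that $\n_{ij} = a_j - a_i$ a.e.\ on $\Sigma_{ij}$. The off-diagonal entries of $L_A = L$ give $A_{ij} = A^m_{ij} > 0$. So each $a_j - a_i$ occurs as a unit normal, and has length $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a minimizer of $D$, which exists by Lemma \ref{lem:exist}. Its deficit is non-negative: by Lemma \ref{lem:degenerate}(i) if its measure lies in $\partial \Delta$, and by Proposition \ref{prop:main} otherwise. Hence $\per(\Omega) \ge I(\gamma(\Omega))$ for all clusters $\Omega$. By Lemma \ref{lem:model}, tripods of each measure $v \in \interior \Delta$ exist, and all have perimeter $I(v)$.
\end{proof}

\section{Uniqueness of Minimizers} \label{sec:unique}

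\begin{proof}[Proof of Theorem \ref{thm:unique}]
Suppose that $\gamma(\Omega) = v \in \interior \Delta$ and $\per(\Omega) = I(v)$. Since $\min D = 0$, the cluster $\Omega$ minimizes $D$. Take the unit triangle given by Proposition \ref{prop:main}, and for this triangle choose $\lambda \in E$ with $\gamma(Y(\lambda)) = v$. By \eqref{eq:GG},
\[
\sum_i \int_{\Omega_i} \inr{a_i}{x} \, d\gamma = \sum_{i<j} \int_{\Sigma_{ij}} \inr{a_j - a_i}{\n_{ij}} \, d\gamma^{n-1} = \per(\Omega) = I(v) .
\]
Adding $\inr{\lambda}{v}$ and using \eqref{eq:model},
\[
\sum_i \int_{\Omega_i} \ell_i \, d\gamma = F(\lambda) = \int_{\R^n} \max_j \ell_j \, d\gamma .
\]
So $\ell_i = \max_j \ell_j$ almost everywhere on $\Omega_i$, for each $i$. Ties occur only on a null-set, and therefore $\Omega = Y(\lambda)$.
\end{proof}

\section{Concluding Remarks} \label{sec:remarks}

\subsection{Two cells}

Run with two cells, the same argument proves \eqref{eq:single} and its equality cases. The unit triangle becomes a unit segment, $E$ is a line and $I = I_1$. Section \ref{sec:degenerate} is then not needed. Indeed, a partition with a null cell has deficit zero. And if $M$ is not onto in Step 2, then $M = 0$, so $N = 0$ and both indicators are constant, which is impossible when both cells have positive measure.

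\subsection{More cells}

The proof of Lemma \ref{lem:affine} does not depend on the number $k$ of cells. The restriction to $k = 3$ is essential in Step 2. For larger $k$, a minimizer for which $M$ is not onto is only seen to be a cylinder over a cluster in $\R^{k-2}$, and we have no elementary substitute for Lemma \ref{lem:degenerate}(ii) when $k - 2 \ge 2$. For the multi-bubble theorem we refer to \cite{MN22,LWWXZ}.

\end{document}
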